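\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}
\newcommand{\Ctot}{\mathbf{C}_{\mathrm{tot}}}
\newcommand{\Elow}{\underline{\mathcal{E}}}
\newcommand{\Eup}{\overline{\mathcal{E}}}
\newcommand{\Pdis}{P^e_{i,\mathrm{dis}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Distributed Detection over Random Networks: A Short Proof of the Large Deviations Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bajovi\'c, Jakoveti\'c, Xavier, Sinopoli and Moura on running consensus detection over random networks. The theorem says that every sensor attains the centralized error exponent when averaging is fast enough, and it bounds the exponent from below otherwise. Earlier proofs split the probability space according to how long consensus takes, and then optimize over the pieces. We replace this step by a one-line scalar recursion. The resulting bound is stronger, and its optimality threshold is the best possible in terms of the mean square speed of averaging. We also show that the original statement is false in one subrange of the suboptimal regime. We prove it as stated everywhere else, and we give a valid replacement in that subrange.
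\end{abstract}

\noindent\textbf{Keywords:} Distributed detection, running consensus, random network, error exponent, Chernoff bound, large deviations.

\section{Introduction}

Work on distributed detection is usually grouped by the way the data are fused. In parallel architectures, a dedicated node hears from all sensors and decides~\cite{tsitsiklis}. In consensus-based schemes, the sensors finish collecting data and only then average their statistics~\cite{kar}. In running consensus~\cite{braca}, collecting and averaging alternate. This paper concerns running consensus with independent, identically distributed (i.i.d.) averaging matrices $W(k)$ and spatially correlated Gaussian observations.

The basic result for this model is Theorem~6 of Bajovi\'c, Jakoveti\'c, Xavier, Sinopoli and Moura~\cite{source}. Let $r$ be the second largest eigenvalue of $\E[W(k)^2]$. If $|\log r|$ reaches an explicit threshold, the error exponent of each sensor equals the Chernoff information of the whole network. Below the threshold, the theorem gives an explicit lower bound on the exponent. The proof in~\cite{source} cuts time into windows and partitions the probability space by the window in which a product of the $W(k)$'s first comes close to perfect averaging. It bounds a moment generating function on each piece, using three lemmas on matrices, and then maximizes over the pieces.

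We show that no such partition is needed. Specifically, the Chernoff bound on the error probability is the expectation of a product $Z_k=f(a_0)\cdots f(a_{k-1})$. Here $a_n$ is a random probability vector, whose mean square distance from the uniform vector $u$ is at most $r^n$, and $f$ is continuous and bounded by a constant $M$. Let $q>f(u)$. If $a_n$ is near $u$, the factor $f(a_n)$ is at most $q$. If it is not, we bound the entire product by $M^{n+1}$. Hence
\[
\E[Z_{n+1}]\le q\,\E[Z_n]+\mathrm{const}\cdot(rM)^n,
\]
and the exponent can be read off. This gives Theorem~\ref{thm-general} below. The constants of~\cite{source} then follow by expanding one quadratic form (Theorem~\ref{thm-source}).

One qualification is unavoidable. The bound of~\cite{source} involves a parameter $\overline\mu\in[0,N/2]$, where $N$ is the number of sensors. For $1/2<\overline\mu<N/(N+1)$, that bound is \emph{false} in general, owing to a miscalculated coefficient. We give counterexamples and a valid replacement for this range, and we prove the original statement in all other cases. Throughout, we refer to the arXiv text~\cite{source}; we have not examined how the journal version~\cite{journal} states the result.

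We now comment on the closest related work. Reference~\cite{nongauss} treats non-Gaussian, spatially independent observations. It controls the time steps without consensus by convexity of the log-moment generating function (see also~\cite{directed}), and it replaces $|\log r|$ by the rate of consensus in probability, computed in~\cite{rate}. Reference~\cite{inaccuracy} treats vector observations that are i.i.d.\ across sensors. It bounds the rate function by the convex envelope of a fusion center mode and an isolated sensor mode. The convexity step and the two-mode form of our bound are due to these works. The Chernoff bound conditioned on the network and the switching fusion example come from~\cite{source}, and the mean square estimate is standard for gossip~\cite{boyd}. To our knowledge, the proofs in~\cite{nongauss,inaccuracy} keep the partition, with single steps in place of windows, and the maximization over its pieces. Our contribution to the proof is the recursion, of discrete Gr\"onwall type, that removes both. It needs no monotonicity of the matrix products and no estimate of their norms. Recent work~\cite{limit} addresses a different question, the subexponential loss on a fixed graph.

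\mypar{Paper organization} Sections~\ref{sec-prelim}--\ref{sec-dis} set up the problem. Section~\ref{sec-example} introduces an example that we use only for converse results. Subsection~\ref{sub-suff} states and proves the main theorem. Subsection~\ref{sub-nec} shows that our threshold is sharp, and Subsection~\ref{sub-false}, with the Appendix, gives the counterexamples. Section~\ref{sec-concl} concludes.

\mypar{Notation} The vector of ones is $1$, the $i$-th coordinate vector is $e_i$, and $u:=\frac1N 1$, $J:=\frac1N 11^\top$. The symbol $\|\cdot\|$ stands for the Euclidean or the spectral norm, $\mathcal I_A$ for the indicator of $A$, and $\mathcal Q(t)$ for the probability that a standard normal variable exceeds $t$. Under hypothesis $H_l$ we write $\Prob_l$ and $\E_l$.

\section{Preliminaries}
\label{sec-prelim}

Consider a test between $H_0$ and $H_1$, both of positive prior probability. If $\alpha(k)$ and $\beta(k)$ are its false alarm and miss probabilities after $k$ samples, its Bayes error probability is $P^e(k)=P(H_0)\alpha(k)+P(H_1)\beta(k)$. We use two textbook facts~\cite{vantrees}. First, among all tests, randomized or not, $\alpha(k)+\beta(k)$ is smallest for the test that compares the log-likelihood ratio with zero. Second,
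\begin{equation}
\label{eq-Q}
-\frac1k\log\mathcal Q\big(\sqrt k\,t_k\big)\to\frac12\max\{t,0\}^2\qquad\text{whenever } t_k\to t\in\mathbb R .
\end{equation}

\section{Centralized detection}
\label{sec-cen}

\mypar{Sensor observations model} There are $N\ge2$ sensors, and sensor $i$ observes the $i$-th entry of $y(k)\in\mathbb R^N$ at time $k=1,2,\dots$ Under $H_l$, the $y(k)$ are i.i.d.\ $\mathcal N(m_l,S)$, where $m_0\ne m_1$ and $S$ is positive definite. Put
\[
v:=S^{-1}(m_1-m_0),\qquad \sigma_L^2:=(m_1-m_0)^\top v,\qquad m_L^{(0)}:=-\frac{\sigma_L^2}{2},\qquad \Ctot:=\frac{\sigma_L^2}{8}.
\]
The log-likelihood ratio of $y(k)$ is $1^\top\eta(k)$, where
\[
\eta(k):=\mathrm{Diag}(v)\Big(y(k)-\frac{m_1+m_0}{2}\Big).
\]
The vector $\eta(k)$ is Gaussian with covariance $S^\eta:=\mathrm{Diag}(v)\,S\,\mathrm{Diag}(v)$. Its mean is $m_\eta:=-\frac12\mathrm{Diag}(v)(m_1-m_0)$ under $H_0$, and $-m_\eta$ under $H_1$. Since $Sv=m_1-m_0$,
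\begin{equation}
\label{eq-identity}
S^\eta 1=-2m_\eta,\qquad 1^\top S^\eta 1=\sigma_L^2 .
\end{equation}

\mypar{Optimal centralized detection} The zero-threshold likelihood ratio test has $\alpha(k)=\beta(k)=\mathcal Q(\sqrt k\,\sigma_L/2)$. By Section~\ref{sec-prelim}, its error exponent is the Chernoff information $\Ctot$, and every test satisfies
\begin{equation}
\label{eq-converse}
\limsup_{k\to\infty}-\frac1k\log P^e(k)\le\Ctot .
\end{equation}

\section{Distributed detection}
\label{sec-dis}

The running consensus detector is
\begin{equation}
\label{eq-alg}
x(1)=\eta(1),\qquad x(k+1)=\frac{k}{k+1}W(k)x(k)+\frac1{k+1}\eta(k+1).
\end{equation}
At time $k$, sensor $i$ decides $H_1$ exactly when $x_i(k)>0$. The network model is that of~\cite{source}.

\begin{assumption}
\label{ass}
The matrices $W(k)$ are i.i.d., symmetric and stochastic, and they are independent of the observations.
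\end{assumption}

Let $r\in[0,1]$ be the second largest eigenvalue of $\E[W(k)^2]$, and let $\rho:=|\log r|\in[0,\infty]$. Write $\Pdis(k)$ for the Bayes error probability of sensor $i$, and
\[
\Elow_i:=\liminf_{k\to\infty}-\frac1k\log\Pdis(k),\qquad
\Eup_i:=\limsup_{k\to\infty}-\frac1k\log\Pdis(k).
\]
Sensor $i$ is \emph{asymptotically optimal} if $\Elow_i=\Eup_i=\Ctot$. Its decision is a randomized test, so by~\eqref{eq-converse} it suffices that $\Elow_i\ge\Ctot$.

\mypar{Weight vectors} Fix $i$ and define the probability vectors
\begin{equation}
\label{eq-a}
a_0:=e_i,\qquad a_n:=W(n)a_{n-1}.
\end{equation}
Unrolling~\eqref{eq-alg} gives $kx_i(k)=\sum_{n=0}^{k-1}e_i^\top W(k-1)\cdots W(k-n)\,\eta(k-n)$, where the empty product is $I$. Reversing the order of $W(1),\dots,W(k-1)$ and of $\eta(1),\dots,\eta(k)$ does not change their joint law. As the matrices are symmetric, $kx_i(k)$ therefore has the law of
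\[
X_k:=\sum_{n=0}^{k-1}a_n^\top\eta(n+1).
\]
The law of $X_k$ under $H_1$ is that of $-X_k$ under $H_0$. Hence
\begin{equation}
\label{eq-sandwich}
\Prob_0(X_k>0)\le\Pdis(k)\le\Prob_0(X_k\ge0).
\end{equation}

\section{Asymptotic performance: Switching fusion example}
\label{sec-example}

In the switching fusion network of~\cite{source}, $W(k)=J$ with probability $p\in(0,1)$, and $W(k)=I$ otherwise. Thus $r=1-p$. The vector $a_n$ stays at $e_i$ for a geometric time and then moves to $u$ for good. For a sensor with $v_i\ne0$, and for $\theta\in[0,1]$, put
\[
b(\theta):=(1-\theta)\frac{\sigma_L^2}{2N}-\theta[m_\eta]_i,\qquad
\tau(\theta):=(1-\theta)\frac{\sigma_L^2}{N^2}+\theta S^\eta_{ii},\qquad
\phi_i(\theta):=\theta\rho+\frac{\max\{b(\theta),0\}^2}{2\tau(\theta)}.
\]

\begin{lemma}
\label{lem-switch}
With switching fusion and $v_i\neq0$, we have $\Eup_i\le\phi_i(\theta)$ for every $\theta\in[0,1]$.
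\end{lemma}

\begin{IEEEproof}
By continuity, we may assume $0<\theta<1$. Let $n=\lceil\theta k\rceil$. The event $W(1)=\dots=W(n-1)=I$, $W(n)=J$ has probability $pr^{n-1}$. Given this event and $H_0$, the variable $X_k$ is Gaussian with mean $-kb(\theta)+O(1)$ and variance $k\tau(\theta)+O(1)$. Now apply~\eqref{eq-sandwich} and~\eqref{eq-Q}.
\end{IEEEproof}

\section{Asymptotic performance: General case}
\label{sec-general}

\subsection{Sufficient condition for asymptotic optimality}
\label{sub-suff}

Let $\Lambda(\lambda):=\log\E_0[e^{\lambda^\top\eta(1)}]=\lambda^\top m_\eta+\frac12\lambda^\top S^\eta\lambda$. For $\mu\ge0$, define
\[
h(\mu):=-\Lambda(\mu u),\qquad g_l(\mu):=\Lambda(\mu e_l)-\Lambda(\mu u),\qquad g(\mu):=\max_{1\le l\le N}g_l(\mu).
\]
Thus $h$ is the Chernoff exponent under perfect averaging, and $g_l$ is the loss in a step that uses sensor $l$ alone. Expanding with~\eqref{eq-identity}, we get
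\begin{align}
h(\mu)&=-\Big(\frac{1}{2N^2}\sigma_L^2\mu^2+\frac1N m_L^{(0)}\mu\Big),\label{eq-h}\\
g_l(\mu)&=\mu\Big(1-\frac{2\mu}{N}\Big)(e_l-u)^\top m_\eta+\frac{\mu^2}{2}(e_l-u)^\top S^\eta(e_l-u).\label{eq-g}
\end{align}
The function $h$ increases on $[0,N/2]$, and $h(N/2)=\Ctot$.

\begin{theorem}
\label{thm-general}
Under Assumption~\ref{ass}, for every sensor $i$ and every $\mu\ge0$,
\begin{equation}
\label{eq-main}
\Elow_i\ \ge\ h(\mu)-\max\{0,\ g(\mu)-\rho\}.
\end{equation}
In particular, all sensors are asymptotically optimal if
\begin{equation}
\label{eq-threshold}
\rho\ \ge\ g(N/2)=\frac{N^2}{8}\max_{l}\,(e_l-u)^\top S^\eta(e_l-u).
\end{equation}
\end{theorem}

To state the explicit form given in~\cite{source}, let $s:=\|S^\eta\|$, $\overline m:=\max_l|[m_\eta]_l|$, $K:=8\overline m/s$, and\footnote{In~\cite{source}, $\overline m$ is defined in the proof, under the name $\overline m_0$, and one occurrence of $\rho_0$ has a misplaced parenthesis. The parameter $\overline\mu$ of~\cite{source} is $\mu_1$ when $\rho\le s/8$, and $\mu_2$ when $s/8<\rho<\rho_0$.}
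\begin{gather*}
\rho_0:=\frac{N^2}{8}\Big(1+\Big(1-\frac1N\Big)K\Big)s,\\
\mu_1:=\frac{\sqrt{K^2+32\rho/s}-K}{4},\qquad
\mu_2:=\frac{K+\sqrt{K^2+32(1+K)\rho/s}}{4(K+1)} .
\end{gather*}

\begin{theorem}
\label{thm-source}
Under Assumption~\ref{ass}, the following holds at every sensor $i$.
\begin{enumerate}
\item If $\rho\ge\rho_0$, then $\lim_{k\to\infty}-\frac1k\log\Pdis(k)=\Ctot$.
\item If $\rho\le s/8$, then $\Elow_i\ge h(\mu_1)$.
\item If $s/8<\rho<\rho_0$ and $\mu_2\ge\frac N{N+1}$, then $\Elow_i\ge h(\mu_2)$.
\item If $s/8<\rho<\rho_0$ and $\mu_2<\frac N{N+1}$, then $\Elow_i\ge h(\mu_1)$.
\end{enumerate}
\end{theorem}

Cases 1--3 are exactly as in Theorem~6 of~\cite{source}. In case~4, that theorem claims $h(\mu_2)$, which Subsection~\ref{sub-false} refutes.

The only fact we need about the speed of averaging is the usual mean square estimate.

\begin{lemma}
\label{lem-ms}
The vectors~\eqref{eq-a} satisfy $\E\|a_n-u\|^2\le r^n$ for all $n\ge0$ (with $0^0:=1$).
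\end{lemma}

\begin{IEEEproof}
The vector $w=a_{n-1}-u$ is orthogonal to $1$ and independent of $W(n)$, and $a_n-u=W(n)w$. The matrix $\E[W(n)^2]$ is symmetric and stochastic, so $1$ is an eigenvector for its largest eigenvalue. Therefore $\E\big[\|a_n-u\|^2\,\big|\,w\big]=w^\top\E[W(n)^2]w\le r\|w\|^2$. Finally, $\|a_0-u\|\le1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-general}]
Let $f(a):=e^{\Lambda(\mu a)}$, and put $Z_0:=1$ and $Z_{n+1}:=f(a_n)Z_n$. Given the matrices, the terms of $X_k$ are independent. So~\eqref{eq-sandwich} and Markov's inequality give
\[
\Pdis(k)\le\E_0\big[e^{\mu X_k}\big]=\E[Z_k].
\]
As $f$ is convex and $a_n$ is a probability vector, $f(a_n)\le M:=\max_l f(e_l)$.

Take any $q>\max\{f(u),rM\}$. By continuity, there is $\delta>0$ such that $f(a)\le q$ whenever $\|a-u\|\le\delta$. Then
\begin{equation}
\label{eq-key}
Z_{n+1}\ \le\ qZ_n+M^{n+1}\,\mathcal I_{\{\|a_n-u\|>\delta\}} .
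\end{equation}
By Lemma~\ref{lem-ms} and Markov's inequality, the event in~\eqref{eq-key} has probability at most $r^n/\delta^2$. Take expectations, divide by $q^{n+1}$ and use $rM<q$:
\[
\frac{\E[Z_{n+1}]}{q^{n+1}}\le\frac{\E[Z_n]}{q^n}+\frac{M}{q\delta^2},
\qquad\text{so}\qquad
\E[Z_k]\le\Big(1+\frac{kM}{q\delta^2}\Big)q^k .
\]
Hence $\Elow_i\ge-\log q$. Let $q$ decrease to $\max\{f(u),rM\}=e^{-h(\mu)}\max\{1,e^{g(\mu)-\rho}\}$ to obtain~\eqref{eq-main}. The last claim is the case $\mu=N/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-source}]
We have $|(e_l-u)^\top m_\eta|\le2\overline m$ and $\|e_l-u\|\le1$. So~\eqref{eq-g} gives $g(\mu)\le\frac s2\mu^2+2\overline m\mu(1-\frac{2\mu}{N})$ on $[0,\frac N2]$, and therefore
\begin{align*}
g(\mu)&\le G_1(\mu):=\tfrac s2\mu^2+2\overline m\mu &&\text{for } 0\le\mu\le\tfrac N2,\\
g(\mu)&\le G_2(\mu):=\tfrac s2\mu^2+2\overline m\mu(2\mu-1) &&\text{for } \tfrac N{N+1}\le\mu\le\tfrac N2 .
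\end{align*}
Since $G_2(N/2)=\rho_0$, case~1 follows from~\eqref{eq-threshold}.

The number $\mu_j$ is the larger root of $G_j(\mu)=\rho$. By~\eqref{eq-main}, $\Elow_i\ge h(\mu_j)$ whenever $\mu_j$ lies in the interval displayed for $G_j$. In case~2, $\mu_1\le1/2$. In cases 3 and 4, $1/2<\mu_2<N/2$, because $G_2$ increases from $s/8$ to $\rho_0$ on $[1/2,N/2]$. This settles case~3. In case~4, $\mu_2<1$ gives $G_1(\mu_2)\ge G_2(\mu_2)=\rho$, so $\mu_1\le\mu_2<N/2$.
\end{IEEEproof}

This completes the proof of the main theorem.

\mypar{Remark} The same argument handles the finer connectivity measure of~\cite{nongauss,rate}. Indeed, $a_n-u=(W(n)\cdots W(1)-J)e_i$, and the network enters only through the probability of the event in~\eqref{eq-key}. So $r$ may be replaced by any $\tilde r\in(0,1]$ such that $\Prob(\|W(n)\cdots W(1)-J\|>\delta)=O(\tilde r^{\,n})$ for each $\delta>0$. Also, the bound on $\E[Z_k]$ uses no property of $\Lambda$ except that it is finite and convex.

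\subsection{Sharpness of the threshold}
\label{sub-nec}

For switching fusion, the recursion gives the exact exponent.

\begin{theorem}
\label{thm-sharp}
With switching fusion and $v_i\ne0$, we have $\Elow_i=\Eup_i=\min_{\theta\in[0,1]}\phi_i(\theta)$. Sensor $i$ is asymptotically optimal if and only if $\rho\ge g_i(N/2)$.
\end{theorem}

\begin{IEEEproof}
Here $a_n\in\{e_i,u\}$, so the proof of Theorem~\ref{thm-general} works with $M=\max\{f(e_i),f(u)\}$. It yields~\eqref{eq-main} with $g_i$ in place of $g$, which proves the ``if'' part. For $\theta\in[0,1]$ and $\mu\ge0$, let
\[
F(\theta,\mu):=h(\mu)-\theta\big(g_i(\mu)-\rho\big)=\theta\rho+\mu b(\theta)-\frac{\mu^2}{2}\tau(\theta).
\]
We have just shown that $\Elow_i\ge\sup_\mu\min_\theta F$. Since $\sup_\mu F=\phi_i(\theta)$, Lemma~\ref{lem-switch} says that $\Eup_i\le\min_\theta\sup_\mu F$. By the minimax theorem~\cite{sion}, these two values agree for any continuous $F$ on $[0,1]\times[0,\infty)$ that is convex in $\theta$ and concave in $\mu$, as ours is.

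Finally, $b(0)/\tau(0)=N/2$, so $\phi_i(0)=\Ctot$ and $\phi_i'(0)=\partial_\theta F(0,N/2)=\rho-g_i(N/2)$. If this derivative is negative, then $\min\phi_i<\Ctot$.
\end{IEEEproof}

Thus, for every observation model in which $v$ has no zero entry,~\eqref{eq-threshold} is the smallest threshold on $\rho$ that guarantees optimality at all sensors. For uncorrelated sensors of equal Chernoff information, $\phi_i(\theta)=\theta\rho+\Ctot/(1+(N-1)\theta)$ and $g_i(N/2)=(N-1)\Ctot$. Minimizing over $\theta$ then recovers Theorem~5 of~\cite{source} as well.

\subsection{The exceptional range}
\label{sub-false}

The coefficient of the first term in~\eqref{eq-g} is $\mu-2\mu^2/N$. The proof in~\cite{source} works with $|2\mu^2-\mu|$ instead, which is too small for $1/2<\mu<N/(N+1)$. The conclusion $\Elow_i\ge h(\mu_2)$ can indeed fail there.

\mypar{Example} Let $N=4$, $S=I$, $m_0=0$ and $m_1=(\frac14,1,1,1)^\top$. Then $s=1$, $K=4$, $\rho_0=8$ and $\sigma_L^2=49/16$. Use switching fusion with $\rho=1/7$, so that $s/8<\rho<\rho_0$ and $1/2<\mu_2<N/2$. Lemma~\ref{lem-switch} with $\theta=1$ (sensor~1 never communicates) gives
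\[
\Eup_1\le\frac17+\frac1{128}<0.151,
\qquad\text{whereas}\qquad
h(\mu_2)>h(1/2)=\frac{343}{2048}>0.167 .
\]

The failure extends over the whole range as $N$ grows. In particular, the cutoff $N/(N+1)$ in case~3 of Theorem~\ref{thm-source} cannot be replaced by any constant below~$1$.

\begin{theorem}
\label{thm-false}
For every $\mu\in(1/2,1)$ and all sufficiently large $N$, there is a model satisfying Assumption~\ref{ass} with $s/8<\rho<\rho_0$, $\mu_2=\mu$ and $\Eup_1<h(\mu_2)$.
\end{theorem}

The proof is in the Appendix.

\section{Conclusion}
\label{sec-concl}

The large deviations bound for running consensus over i.i.d.\ networks follows from a Chernoff bound, the mean square contraction of a single vector, and the recursion~\eqref{eq-key}. This argument proves the optimality condition of~\cite{source} and lowers its threshold to the best possible one in terms of $r$. It also proves the bound of~\cite{source} below the threshold, except for $1/2<\overline\mu<N/(N+1)$. There the original bound is false in general, and~\eqref{eq-main} or case~4 of Theorem~\ref{thm-source} takes its place.

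\appendix[Proof of Theorem~\ref{thm-false}]

Let
\[
S:=I-\frac2N\big(e_11^\top+1e_1^\top\big)+\frac2{N^2}11^\top,\qquad m_0:=0,\qquad m_1:=S1=1-2e_1 .
\]
We have $\|S-I\|\le4/\sqrt N+2/N$, so $S$ is positive definite for large $N$. Here $v=1$, $S^\eta=S$, $[m_\eta]_1=\overline m=1/2$ and $\sigma_L^2=N-2$.

Use switching fusion with $\rho:=G_2(\mu)$, where $G_2$ is as in the proof of Theorem~\ref{thm-source}. Since $1/2<\mu<N/2$, we have $s/8<\rho<\rho_0$ and $\mu_2=\mu$.

Take $i=1$ and $\theta:=1/(2+2\mu)$. As $N\to\infty$, both $s$ and $S^\eta_{11}$ tend to $1$, so
\[
\rho\to\frac{5\mu^2}{2}-\mu,\qquad b(\theta)\to\frac12-\theta=\mu\theta,\qquad \tau(\theta)\to\theta,\qquad h(\mu)\to\frac\mu2 .
\]
Consequently
\[
\phi_1(\theta)\to\theta(3\mu^2-\mu)=\frac\mu2\cdot\frac{3\mu-1}{1+\mu}<\frac\mu2 ,
\]
because $\mu<1$. By Lemma~\ref{lem-switch}, $\Eup_1\le\phi_1(\theta)<h(\mu)$ for all large $N$. \hfill$\blacksquare$

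\end{document}
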